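# From critical points to minimizers in stochastic Euler–Poincaré reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon, Chen and Cruzeiro proved that a diffusion on a Lie group is a critical point of the mean kinetic energy exactly when its drift solves a dissipative Euler–Poincaré equation. We prove that on short time intervals this critical point is the unique global minimizer among all adapted smooth deformations with the same endpoints. This holds on every finite-dimensional Lie group, and on the volume-preserving diffeomorphism group of every closed oriented Riemannian manifold. Under dissipation and smallness assumptions it holds on arbitrarily long intervals. For the Navier–Stokes equation we obtain a scale-critical criterion involving only the size of the velocity. We also show that the Ladyzhenskaya–Prodi–Serrin line is the sharp threshold for such criteria on $\mathbb T^3$.

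## 1. Introduction

**Known results.** The main theorem of [ACC] characterizes solutions of the dissipative Euler–Poincaré equation as critical points of a stochastic action. For Navier–Stokes on tori and compact manifolds, see also [CC, AC, ACF]. Later extensions treat advected quantities and random Lagrangians [CCR], central extensions [S], and Hamilton–Pontryagin principles [MP]. These are theorems about critical points.

Minimizers are known to exist for relaxed or constrained problems [AAC, CL, ACF, ACLZ]. The strongest result I know showing that a given solution minimizes is due to Arnaudon, Cruzeiro and Fang [ACF, §3], and extends Brenier's theorem for the Euler equation [B]. It treats classical solutions on a flat torus, under a bound on the Hessian of the pressure. Its competitors are driven by the same additive Brownian motion, so it does not cover the deformations of [ACC], which change the noise.

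**What is new.**

1. "Critical point" is strengthened to "unique global minimizer", with a quantitative gap, on every finite-dimensional Lie group. The invariant metric, connection and noise are arbitrary, and the deformations may be random and arbitrarily large (Theorem 1).
2. The same holds for Navier–Stokes on every closed oriented manifold, with no curvature assumption, uniformly as the viscosity tends to zero (Theorem 2).
3. For the action of [CC, AC, ACF], a scale-critical bound on $|u|$ suffices. Nothing is assumed about derivatives of $u$ or about the pressure, and weak solutions are allowed (Theorem 3).
4. Smallness in $L^q_tL^r_x$ implies minimality when $2/q+n/r\le1$ and $r<\infty$. On $\mathbb T^3$ this fails for every pair with $2/q+3/r>1$ (Theorem 4).

As in [ACC], the deformations have finite variation in time. The smallness constants are not computed.

## 2. Statements

### 2.1 Lie groups

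Let $G$ be a finite-dimensional Lie group with Lie algebra $\mathfrak g$, a left-invariant metric and a left-invariant connection $\nabla$. Fix $H_1,\dots,H_k\in\mathfrak g$. For $u\in C^1([0,T];\mathfrak g)$, let

$$dg=g\Big(\sum_iH_i\circ dW^i-\tfrac12\sum_i\nabla_{H_i}H_i\,dt+u\,dt\Big),\qquad g_0=1 .$$

The action of [ACC] is
$$J(\xi)=\tfrac12\,\mathbb E\int_0^T|\xi^{-1}D^\nabla\xi/dt|^2\,dt,$$
where $D^\nabla\xi/dt$ is the Itô drift of $\xi$ with respect to $\nabla$.

A *deformation* is an adapted $G$-valued process $h$ with $C^1$ paths and $h_0=h_T=1$. The process $gh$ has noise vectors $H_i^h=\mathrm{Ad}_{h^{-1}}H_i$. Since $h$ has finite variation, Itô's formula gives its left-translated drift as

$$u^h=h^{-1}\dot h+\mathrm{Ad}_{h^{-1}}u+V(h),\qquad V(h)=\tfrac12\sum_i\big(\nabla_{H_i^h}H_i^h-\mathrm{Ad}_{h^{-1}}\nabla_{H_i}H_i\big).\tag{1}$$

We have $V(1)=0$, and the differential of $V$ at $1$ is
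$$Bv=\tfrac12\sum_i\big([v,\nabla_{H_i}H_i]-\nabla_{[v,H_i]}H_i-\nabla_{H_i}[v,H_i]\big).$$
The equation $\dot u=\mathrm{ad}^*_{\tilde u}u+K(u)$ of [ACC] is exactly

$$\dot u=\mathrm{ad}_u^*u+B^*u.\tag{2}$$

**Theorem 1.** *For each $T_0<\infty$ there is $\varepsilon>0$ such that the following are equivalent whenever $T\le T_0$ and $\|u\|_{L^2(0,T)}\le\varepsilon$:*

- *(a) $u$ solves (2);*
- *(b) $J(gh)\ge J(g)$ for every deformation $h$;*
- *(c) $J(gh)\ge J(g)+\frac14\mathbb E\int_0^T|u^h-u|^2dt$ for every deformation $h$, and the last term vanishes only if $h\equiv1$ almost surely.*

*If all eigenvalues of $B$ have negative real part, one $\varepsilon$ works for all $T$.*

Thus an arbitrary $u\in C^1$ solves (2) if and only if $g$ is the unique minimizer on every sufficiently short subinterval.

For the rigid body of [ACC, §4.1] with distinct moments of inertia, $B^*=K$ is negative definite. The energy identity then gives $\|u\|_{L^2(0,\infty)}\le C|u(0)|$. Solutions with small initial data therefore minimize on $[0,T]$ for every $T$.

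### 2.2 Volume-preserving diffeomorphisms

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, with metric $\mathsf m$. Fix an isometric embedding $\iota:M\to\mathbb R^N$. Let $\mathbb P$ be the Leray projection, and put $L=\operatorname{tr}\nabla^2+\mathrm{Ric}$. For divergence-free $u$ we have $Lu=2\operatorname{div}S$, where $S=\operatorname{sym}\nabla u$. The Navier–Stokes equation is

$$\partial_tu+\nabla_uu+\nabla p=\nu Lu,\qquad\operatorname{div}u=0.\tag{3}$$

For any smooth divergence-free $u$, we define $p$ by $\nabla p=(I-\mathbb P)(\nu Lu-\nabla_uu)$.

Fix finitely many smooth divergence-free fields $H_i$ with $\sum H_i\otimes H_i=2\nu\,\mathsf m^{-1}$. Taking the divergence gives $\sum\nabla_{H_i}H_i=0$. Such fields exist on every $M$. For example, take
$$\sqrt{2\nu}\,\big(*(d\iota^{i_1}\wedge\dots\wedge d\iota^{i_{n-1}})\big)^\sharp,\qquad i_1<\dots<i_{n-1}.$$
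These are divergence-free because the $(n-1)$-forms are closed. They have the required covariance because restriction of forms from $\mathbb R^N$ to $T_xM$ is an orthogonal projection.

For smooth divergence-free $u$, the equation
$$dg=\sum_iH_i(g)\circ dW^i+u(t,g)\,dt,\qquad g_0=\mathrm{id},$$
defines a flow of volume-preserving diffeomorphisms [Ku].

A *loop* is a smooth family $(h_t)_{0\le t\le T}$ of volume-preserving diffeomorphisms with $h_0=h_T=\mathrm{id}$. A *deformation* is an adapted random loop, and the corresponding competitor is $h_t\circ g_t$. Write $D=\partial_t+\partial_u$, acting componentwise on $\mathbb R^N$-valued maps. Let $\tau=\operatorname{tr}\nabla dh$ be the tension field of $h$, and put $\tau_0=[\mathbb P(\tau\circ h^{-1})]\circ h$. Define

$$\mathcal A(h)=\tfrac12\int_0^T\!\!\int_M|Dh+\nu\tau|^2,\qquad\mathcal A_0(h)=\tfrac12\int_0^T\!\!\int_M|Dh+\nu\tau_0|^2 .$$

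By Itô's formula, $h_t(g_t(x))$ has drift $(Dh+\nu\tau)(g_t(x))$. Since $g_t$ preserves volume, the action of [CC, AC, ACF] is
$$J(h\circ g)=\mathbb E\,\mathcal A(h).$$
The action in [ACC, §4.2] uses the Ebin–Marsden connection $\mathbb P\nabla$, which projects the Itô correction. It equals
$$J_0(h\circ g)=\mathbb E\,\mathcal A_0(h).$$
The field $(Dh)\circ h^{-1}$ is divergence-free, so $\mathcal A_0\le\mathcal A$, with equality at $h\equiv\mathrm{id}$. Inequalities for all loops give inequalities for all deformations by taking expectations.

**Theorem 2.** *There is $\varepsilon=\varepsilon(M)>0$ with the following property. Let $\nu\ge0$ and $T>0$, and let $u$ be smooth and divergence-free, with*
$$\delta:=\int_0^T\Big[(1+\nu t)\big(\|S\|_\infty+\sqrt{\nu t}\,\|\nabla S\|_\infty\big)+t\|u\|_{C^1}^2+t\|\nabla p\|_{C^1}\Big]dt\le\varepsilon .$$
*Then $u$ solves (3) if and only if $g$ minimizes $J_0$. In that case every loop satisfies*
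$$\mathcal A_0(h)-\mathcal A_0(\mathrm{id})\ge\tfrac14\int_0^T\!\!\int_M\big(|Dh-u|^2+\nu^2|\tau_0|^2\big),$$
*and $g$ is the unique minimizer of both $J_0$ and $J$.*

Every smooth $u$ satisfies this hypothesis on short intervals.

The functional $\mathcal A$ makes sense for any divergence-free $u\in L^2((0,T)\times M)$. Such a $u$ is a *weak solution* if

$$\int_0^T\!\!\int_Mu\cdot(\partial_tz+\nabla_uz+\nu Lz)=0\tag{4}$$

for all smooth divergence-free $z$ with compact support in $(0,T)\times M$.

**Theorem 3.** *There is $\varepsilon=\varepsilon(M)>0$ with the following property. Let $\nu,T>0$, and let $u\in L^2((0,T)\times M)$ be divergence-free, with*
$$\|u(t)\|_\infty\le\varepsilon\sqrt{\nu/t}\;(1+\nu t)^{-2}\quad\text{for a.e. }t.\tag{5}$$
*Then $u$ is a weak solution if and only if $\mathrm{id}$ minimizes $\mathcal A$. In that case every loop satisfies*
$$\mathcal A(h)-\mathcal A(\mathrm{id})\ge\tfrac14\int_0^T\!\!\int_M|Dh+\nu\tau-u|^2,$$
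*and the right side vanishes only for $h\equiv\mathrm{id}$.*

The weight $\sqrt t$ in (5) is Kato's scale-invariant weight [K].

**Theorem 4.** *(a) Let $2\le q\le\infty$ and $n\le r<\infty$ satisfy $2/q+n/r\le1$. There is $\eta=\eta(M,q,r)>0$ such that, for every smooth solution with*
$$0<\nu T\le1,\qquad\|u\|_{L^q(0,T;L^r)}\le\eta\,\nu^{1-1/q},$$
*the flow $g$ is the unique minimizer of $J$. If $2/q+n/r<1$, it is also the unique minimizer of $J_0$.*

*(b) Let $M=\mathbb T^3$, $\nu>0$, and let $q,r\in[1,\infty]$ satisfy $2/q+3/r>1$. There are smooth solutions, with $T$ and $\|u\|_{L^q(0,T;L^r)}$ arbitrarily small, whose flows minimize neither $J$ nor $J_0$.*

The case of $J_0$ on the critical line $2/q+n/r=1$ is not settled here.

## 3. Proof of Theorem 1

Clearly (c) implies (b). Assume (b), and take $h=\exp(sv)$ with $v$ deterministic and $v(0)=v(T)=0$. Differentiating at $s=0$ and using (1) gives

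$$\int_0^T\langle u,\dot v+[u,v]+Bv\rangle\,dt=0.\tag{6}$$

This is the weak form of (2), so (b) implies (a).

Assume (a), and fix one path of $h$. Put $F=u^h-u$ and $a=\|F\|_{L^2(0,T)}$. The excess action of this path is $\frac12a^2+\int\langle u,F\rangle dt$. It suffices to show that
$$\Big|\int_0^T\langle u,F\rangle dt\Big|\le\tfrac14a^2,$$
and that $a=0$ forces $h\equiv1$. If $a\ge4\varepsilon$, the inequality follows from Cauchy–Schwarz. Assume therefore that $a<4\varepsilon$ and $\varepsilon\le1$.

Let $\rho>0$ be small. Consider an interval $[t_0,T]$ on which $h=\exp v$ with $|v|\le\rho$. There
$$h^{-1}\dot h=(I+O(|v|))\dot v,\qquad \mathrm{Ad}_{h^{-1}}u-u=[u,v]+O(|u||v|^2).$$
Solving (1) for $\dot v$ gives

$$\dot v+[u,v]+Bv=F+R,\qquad|R|\le C|v|\big(|F|+|v|+|u||v|\big).\tag{7}$$

Let $m=\|v\|_{L^\infty(t_0,T)}+\|v\|_{L^2(t_0,T)}$. Since $v(T)=0$,
$$v(t)=-\int_t^Te^{(s-t)B}\big(F+R-[u,v]\big)(s)\,ds .$$
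The function $s\mapsto\|e^{sB}\|$ belongs to $L^1\cap L^2(0,T_0)$. Under the spectral assumption this also holds with $T_0=\infty$. Young's inequality gives
$$m\le C\big(a+\varepsilon m+\rho(a+m)\big).$$

Choose $\rho$ and then $\varepsilon$ so small that this implies $m\le C_1a$, and that $4C_1\varepsilon<\rho$. Then $|v|$ cannot reach $\rho$. By continuity we may take $t_0=0$, and then $v(0)=0$.

Now (7) gives $\|R\|_{L^2}\le Ca^2$. By (6),
$$\Big|\int\langle u,F\rangle dt\Big|=\Big|\int\langle u,R\rangle dt\Big|\le C\varepsilon a^2\le\tfrac14a^2$$
for small $\varepsilon$. If $a=0$, then $m=0$. Taking expectations proves (c). ∎

## 4. Geometric preliminaries

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. Constants depend only on $M$, its fixed embedding and any indicated exponents. When $\nu>0$, the substitution $u(t)=\nu\tilde u(\nu t)$, $h_t=\tilde h_{\nu t}$ reduces Theorems 2–4 to $\nu=1$.

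Let $\Pi=\Pi_x$ be the orthogonal projection of $\mathbb R^N$ onto $T_xM$, and let $\mathrm{II}$ be the second fundamental form. For a loop $h$, put
$$w=h-\iota,\qquad v=\Pi w,\qquad\mathcal E(t)=\tfrac12\int_M(|dh_t|^2-n).$$
Then $Dh=u+Dw$. Since $M$ is a compact submanifold, $|w|$ is comparable to the distance from $x$ to $h(x)$. Moreover, the normal part of $w$ satisfies

$$|w-v|\le C|w|^2.\tag{8}$$

**Energy.** We have

$$\mathcal E\ge0,\qquad\dot{\mathcal E}=-\langle\partial_th,\tau\rangle,\qquad\|dw\|^2\le2\mathcal E+C\|w\|^2.\tag{9}$$

The first statement is the arithmetic–geometric mean inequality, since $|\det dh|=1$. The second holds because $\tau=\Pi_h\Delta h$. For the third, integration by parts gives $\|dw\|^2=2\mathcal E+2\langle\Delta\iota,w\rangle$. The vector $\Delta\iota$ is normal, so (8) applies.

**Pressure.** Following Brenier [B], we use $\int_M(p\circ h-p)=0$. Estimating $p\circ h-p-\nabla p\cdot w$ by Taylor's formula, or by the Lipschitz bound, gives

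$$|\langle\nabla p,w\rangle|\le C\int_M\min\big(\|\nabla p\|_{C^1}|w|^2,\ \|\nabla p\|_\infty|w|\big).\tag{10}$$

**Tension.** Pointwise,

$$|\tau-\Delta w|\le C(|w|+|dw|+|dw|^2),\qquad|\Pi\tau-Lv|\le C(|w|^2+|dw|^2).\tag{11}$$

The first bound follows from
$$\tau-\Delta w=\operatorname{tr}\mathrm{II}_x(d\iota,d\iota)-\operatorname{tr}\mathrm{II}_{h(x)}(dh,dh).$$

For the second, note that $\Pi\tau$ and $Lv$ have the same second-order part $\Pi\Delta w$. Their difference is therefore a smooth function $\Psi$ of the 1-jet $(x,h(x),dh(x))$. It is defined for all smooth maps $M\to M$, and is at most quadratic in $dh$.

We have $\tau(\mathrm{id})=0$, and the linearization of $\tau$ at the identity is the Jacobi operator $L$ [EL]. Hence $\Psi$ and its first derivatives vanish at the jets of the identity. Taylor's formula gives the bound where $|w|+|dw|$ is small. Elsewhere it follows from $|\Psi|\le C(1+|dh|^2)$.

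**The equation.** Suppose $u$ is a smooth solution of (3). We have $Du=\partial_tu+\nabla_uu+\mathrm{II}(u,u)$, and $w$ vanishes at both endpoints. Integration by parts gives

$$\int_0^T\langle u,Dw+\nu Lv\rangle\,dt=\int_0^T\langle\nabla p-\mathrm{II}(u,u),w\rangle\,dt.\tag{12}$$

By (8), $|\langle\mathrm{II}(u,u),w\rangle|\le C\|u\|_\infty^2\|w\|^2$.

**Minimizers are solutions.** Given $z$ as in (4), let $h^s_t$ be the time-$s$ flow of $z(t,\cdot)$. Since $\tau$ linearizes to $L$, the derivative of $\mathcal A(h^s)$ at $s=0$ is the left side of (4). So (4) holds if $\mathrm{id}$ minimizes $\mathcal A$. If $\mathrm{id}$ minimizes $\mathcal A_0$, it also minimizes $\mathcal A$. This proves the "if" parts of Theorems 2 and 3.

## 5. Proof of Theorem 2

Let $u$ solve (3). Regard $S$, $dh$ and $dw$ as $N\times N$ matrices that vanish on normal vectors. Then $dh=\Pi+dw$, $S=\Pi S\Pi$ and $\operatorname{tr}S=0$. Put
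$$Z=\int_0^T\big(\|Dw\|^2+\nu^2\|\tau_0\|^2\big)dt,\qquad Y=\nu\sup_t\mathcal E(t).$$
Since $\operatorname{div}u=0$, we have $\frac d{dt}\|w\|\le\|Dw\|$. Together with (9), this gives

$$\|w(t)\|^2\le tZ,\qquad\nu\|w(t)\|_{H^1}^2\le C(1+\nu t)(Y+Z).\tag{13}$$

The fields $\partial_th$, $dh(u)$ and $u\circ h$ become divergence-free after composition with $h^{-1}$. Each therefore has the same inner product with $\tau_0$ as with $\tau$. Integration by parts gives

$$\langle dh(u),\tau\rangle=-\int_MS:dh^\top dh,\qquad\langle u\circ h,\tau\rangle=-\int_M(S\circ h):dh\,dh^\top.\tag{14}$$

**Step 1: $Y\le Z$.** By (9),
$$\dot{\mathcal E}=-\langle Dw,\tau_0\rangle+\langle u\circ h-u,\tau_0\rangle+I,\qquad I=\langle dh(u)-u\circ h,\tau\rangle .$$
Substituting $dh=\Pi+dw$ in (14) gives
$$I=\int_M\Big[(S\circ h):\Pi+2(S\circ h-S):dw+(S\circ h):dw\,dw^\top-S:dw^\top dw\Big].$$

For projections $P$ and $R$ one has $PRP=P-P(R-P)^2P$. Apply this with $P=\Pi_{h(x)}$ and $R=\Pi_x$. Since $S$ is trace-free,
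$$(S\circ h):\Pi=-(S\circ h):(\Pi_x-\Pi_{h(x)})^2=O(\|S\|_\infty|w|^2).$$
Therefore
$$|I|\le C\|S\|_\infty\|w\|_{H^1}^2+C\|\nabla S\|_\infty\|w\|\,\|dw\|.$$
By (13), $\nu\int|I|\,dt\le C\delta(Y+Z)$. The other two terms satisfy
$$\nu\int|\langle Dw,\tau_0\rangle|\,dt\le\tfrac12Z,$$
$$\nu\int|\langle u\circ h-u,\tau_0\rangle|\,dt\le C\int\|u\|_{C^1}\sqrt{tZ}\;\nu\|\tau_0\|\,dt\le C\sqrt\delta\,Z.$$
Since $\mathcal E(0)=0$, we obtain $Y\le(\frac12+C\sqrt\delta)Z+C\delta(Y+Z)$. Hence $Y\le Z$ for small $\varepsilon$.

**Step 2: the action.** Expand the square in $\mathcal A_0$. By (9) and (14), the cross term is
$$\nu\int_0^T\langle Dh,\tau_0\rangle dt=-\nu\int_0^T\!\!\int_MS:dh^\top dh .$$
Thus
$$\mathcal A_0(h)-\mathcal A_0(\mathrm{id})=\tfrac12Z+\int_0^T\Big[\langle u,Dw\rangle-\nu\int_M\big(2S:dw+S:dw^\top dw\big)\Big]dt.$$

We have $S:dw=S:\nabla v-(S:\mathrm{II})\cdot w$ and $-2\int_MS:\nabla v=\langle u,Lv\rangle$. By (8), (10) and (12), the time integral above is bounded in absolute value by
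$$C\int_0^T\Big[\big(\|\nabla p\|_{C^1}+\|u\|_\infty^2\big)\|w\|^2+\nu\|S\|_\infty\|w\|_{H^1}^2\Big]dt.$$
By (13) and Step 1, this is at most $C\delta Z$. For small $\varepsilon$ the excess action is therefore at least $Z/4$. If $Z=0$, then $w=0$ by (13). ∎

## 6. Proof of Theorem 3

Take $\nu=1$. Under (5), the natural bound on the pressure Hessian is $t^{-2}$, so the integral $\delta$ may diverge. In addition, curvature produces a term of size $|dw|^2$ in the equation for $w$, which we control only in $L^1(M)$. Lemma 6 below deals with both difficulties. We first record a standard smoothing estimate.

### 6.1 Smoothing

Let $\square$ be the nonnegative Hodge Laplacian. It commutes with $\mathbb P$, and $L=-\square+2\,\mathrm{Ric}$. Let $|\cdot|_\alpha$ be the norm of the Zygmund space $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(M)$. We use the following standard facts (see [T, Chapters 13 and 15]):

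- $\mathbb P$ is bounded on every $\mathcal C^\alpha$, and $L^r\subset\mathcal C^{-n/r}$.
- $|e^{-s\square}f|_\beta\le Cs^{-(\beta-\alpha)/2}|f|_\alpha$ for $\beta\ge\alpha$ and $0<s\le1$.
- $|f\otimes f|_\alpha\le C\|f\|_\infty|f|_\alpha$ for $\alpha>0$.
- $\|f\|_{C^k}\le C|f|_{k-\rho}^{1/2}|f|_{k+\rho}^{1/2}$ for integers $k\ge0$ and $\rho>0$.

On an interval where a weak solution is bounded, test (4) with the divergence-free eigenfields of $\square$. This gives, for the weakly continuous representative,

$$u(t)=e^{-(t-s)\square}u(s)+\int_s^te^{-(t-\sigma)\square}\,\mathbb P\big(2\,\mathrm{Ric}\,u-\operatorname{div}(u\otimes u)\big)\,d\sigma.\tag{15}$$

**Lemma 5.** *Let $0<\theta\le\min(1,t/2)$, and let $u$ be a weak solution with $|u|\le U\le\theta^{-1/2}$ on $[t-\theta,t]\times M$. Then, for all $k\ge0$,*
$$\|u(t)\|_{C^k}\le C_kU\theta^{-k/2},\qquad\|\nabla p(t)\|_{C^k}\le C_kU\theta^{-1-k/2}.$$

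*Proof.* Put $m_0=U$. For $j\ge1$, let $m_j$ be the supremum of $|u|_{j/2}$ over $[t-2^{-j}\theta,t]$. Applying (15) on intervals of length $2^{-j-1}\theta$ gives
$$m_{j+1}\le C_j\big(\theta^{-1/4}+(1+U)\theta^{1/4}\big)m_j\le C_j'\theta^{-1/4}m_j .$$
Hence $m_j\le C_jU\theta^{-j/4}$. Since $\nabla p=(I-\mathbb P)(2\,\mathrm{Ric}\,u-\operatorname{div}(u\otimes u))$, we also have $|\nabla p(t)|_{j/2-1}\le C_j\theta^{-1/2}m_j$. Now interpolate with $\rho=1/2$. ∎

Let $u$ be a weak solution satisfying (5). Apply the lemma with $\theta=\min(t,1)/2$. Together with the equation, it shows that $u$ is a smooth solution on $(0,T]\times M$, and that

$$\|\nabla p\|_\infty\le C\varepsilon t^{-3/2},\qquad\|\nabla p\|_{C^1}\le C\varepsilon t^{-2}(1+t)^{-1/2}.\tag{16}$$

### 6.2 A parabolic Hardy inequality in two norms

For $0<\theta\le2$, consider the following spaces of $\mathbb R^N$-valued functions on $(0,\theta)\times M$:
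$$X_1=L^1(t^{-1/2}dt\,dx),\qquad X_2=L^2(dt\,dx).$$

**Lemma 6.** *Suppose $\|u(t)\|_\infty\le\varepsilon t^{-1/2}$ with $\varepsilon$ small. Let $y$ be smooth on $[0,\theta]\times M$, with $y(0)=y(\theta)=0$ and*
$$(\partial_t+\Delta+\partial_u)y=f_1+f_2,\qquad f_j\in X_j .$$
*Then, with $C$ independent of $\theta$,*
$$\int_0^\theta\!\!\int_M\min\Big(\frac{|y|^2}{t^2},\frac{|y|}{t^{3/2}}\Big)\le C\big(\|f_1\|_{X_1}+\|f_2\|_{X_2}^2\big).$$

*Proof.* Let $P_t=e^{t\Delta}$, and define
$$\mathcal Gf(t)=\int_0^\theta P_{t+s}f(s)\,ds-\int_t^\theta P_{s-t}f(s)\,ds .$$
For $f=(\partial_t+\Delta)y$, both integrands are derivatives in $s$. The endpoint conditions then give $\mathcal Gf=y$. We claim that, for all $f\in X_j$,

$$\|t^{-1}\mathcal Gf\|_{X_j}+\|t^{-1/2}\nabla\mathcal Gf\|_{X_j}\le C\|f\|_{X_j},\qquad j=1,2.\tag{17}$$

*The case $j=2$.* Work in an eigenspace on which $-\Delta=\lambda\ge0$, and put $z=\mathcal Gf$. The kernels $\lambda e^{-\lambda(t+s)}$ and $\lambda e^{-\lambda(s-t)}\mathbf 1_{s>t}$ define operators of norm at most $1$ on $L^2(0,\theta)$. Hence
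$$\|\lambda z\|_{X_2}\le2\|f\|_{X_2},\qquad\|\dot z\|_{X_2}\le3\|f\|_{X_2}.$$
Since $z(0)=0$, Hardy's inequality gives $\|z/t\|_{X_2}\le2\|\dot z\|_{X_2}$. Finally,
$$\|t^{-1/2}\nabla z\|_{X_2}^2\le\|z/t\|_{X_2}\|\lambda z\|_{X_2}.$$
Summing over the eigenspaces proves (17) for $j=2$.

*The case $j=1$.* The kernel $G(t,s)$ of $\mathcal G$ equals $P_{t+s}$ for $s<t$, and $P_{s+t}-P_{s-t}$ for $s>t$. For $k,l\in\{0,1\}$ and $0<\sigma\le4$, the standard heat kernel bounds give
$$\|\nabla^k\Delta^lP_\sigma\|_{L^1\to L^1}\le C\sigma^{-k/2-l}.$$
Consequently
$$\|\nabla^kG(t,s)\|_{L^1\to L^1}\le\begin{cases}Ct^{-k/2},&s<t,\\ C\,(t/s)\,(s-t)^{-k/2},&s>t.\end{cases}$$
For $t\le s/2$, the second line follows by integrating $\nabla^k\Delta P_\sigma$ over $[s-t,s+t]$. For $s/2<t<s$, it follows from the triangle inequality. Thus
$$\int_0^\theta t^{-\frac32+\frac k2}\|\nabla^kG(t,s)\|_{L^1\to L^1}\,dt\le C\int_s^\infty t^{-\frac32}dt+\frac Cs\int_0^st^{\frac{k-1}2}(s-t)^{-\frac k2}dt\le Cs^{-\frac12}.$$
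Fubini's theorem proves (17) for $j=1$.

By (17), the operator $\mathcal K=\partial_u\mathcal G$ has norm at most $C\varepsilon\le\frac12$ on both $X_1$ and $X_2$. The function $f=(\partial_t+\Delta)y$ satisfies $(I+\mathcal K)f=f_1+f_2$. Hence $y=y_1+y_2$, where
$$y_j=\mathcal G\sum_{m\ge0}(-\mathcal K)^mf_j,\qquad\|y_j/t\|_{X_j}\le C\|f_j\|_{X_j}.$$
At each point, $|y|\le2|y_1|$ or $|y|\le2|y_2|$. The integrand in the lemma is therefore at most $2|y_1|t^{-3/2}+4|y_2|^2t^{-2}$, which proves the result. ∎

### 6.3 Minimality

Let $u$ be a weak solution satisfying (5), and let $h$ be a loop. Put
$$F=Dw+\tau,\qquad a=\int_0^T\|F\|^2dt .$$
Then
$$\mathcal A(h)-\mathcal A(\mathrm{id})=\tfrac12a+\int_0^T\langle u,F\rangle dt.$$
We show that the last integral is at most $C\varepsilon a$ in absolute value.

**Step 1: a backward energy estimate.** We claim that

$$\|w(t)\|^2\le Ca\,(t^{3/4}+t),\qquad\|w(t)\|_{H^1}^2\le Ca\,(t^{-1/4}+t).\tag{18}$$

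By (9) and $\mathcal E(T)=0$,
$$Q(t):=\int_t^T\|\partial_sw+\tau\|^2ds=2\mathcal E(t)+\int_t^T\big(\|\partial_sw\|^2+\|\tau\|^2\big)ds.$$
Every term on the right is nonnegative. Let $\Lambda=\sup_t\min(t,1)^{1/4}Q(t)$, which is finite.

For $t\le1$, put $t_j=2^{-j}t$. Cauchy–Schwarz on each interval $[t_j,2t_j]$ gives
$$\|w(t)\|\le\sum_{j\ge1}\big(t_jQ(t_j)\big)^{1/2}\le C\Lambda^{1/2}t^{3/8}.$$
For $t\ge1$ we have $\|w(t)\|\le\|w(1)\|+(t\Lambda)^{1/2}$. Together with (9), these bounds prove (18) with $\Lambda$ in place of $a$.

Since $\partial_tw+\tau=F-\partial_uw$, it follows that
$$Q(t)\le2a+C\varepsilon^2\Lambda\int_t^\infty\frac{s^{-1/4}+s}{s(1+s)^4}\,ds\le2a+C\varepsilon^2\Lambda\min(t,1)^{-1/4}.$$
So $\Lambda\le4a$ for small $\varepsilon$, and (18) follows. In particular, $a=0$ implies $h\equiv\mathrm{id}$.

**Step 2: reduction to the pressure term.** Perform the integration by parts in (12) on $[t_0,T]$, and let $t_0\to0$. The boundary term tends to zero, because $w=O(t)$ and $u=O(t^{-1/2})$. Using the second bound in (11), we get
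$$\Big|\int_0^T\langle u,F\rangle dt\Big|\le\int_0^T|\langle\nabla p,w\rangle|\,dt+C\int_0^T\big(\|u\|_\infty^2\|w\|^2+\|u\|_\infty\|w\|_{H^1}^2\big)dt.$$

By (5) and (18), the last integral is at most $C\varepsilon a$. By (10), (16) and (18), the times $t\ge1$ contribute at most $C\varepsilon a\int_1^\infty t^{-3/2}dt$ to the pressure integral. In view of (10) and (16), it remains to prove

$$\int_0^{\min(T,1)}\!\!\int_M\min\Big(\frac{|w|^2}{t^2},\frac{|w|}{t^{3/2}}\Big)\le Ca.\tag{19}$$

**Step 3: proof of (19).** Let $\theta=\min(T,2)$. If $T\le2$, put $\chi\equiv1$. Otherwise let $\chi$ be a fixed smooth cutoff with $\chi=1$ on $[0,1]$ and $\chi(2)=0$. Then $y=\chi w$ vanishes at times $0$ and $\theta$, and
$$(\partial_t+\Delta+\partial_u)y=\chi F+\chi'w+\chi(\Delta w-\tau).$$

Let $f_1=\chi(\Delta w-\tau)\mathbf 1_{\{|dw|>1\}}$, and let $f_2$ be the rest of the right side. Since $w$ is bounded, (11) gives
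$$|f_1|\le C|dw|^2,\qquad|f_2|\le C(|F|+|w|+|dw|).$$
By (18), $\|f_1\|_{X_1}\le Ca\int_0^2t^{-3/4}dt$ and $\|f_2\|_{X_2}^2\le Ca$. Lemma 6 now gives (19).

The excess action is therefore at least $(\frac12-C\varepsilon)a\ge\frac14a$ for small $\varepsilon$. ∎

**Remark (competitors with fixed noise).** Condition (5) also replaces the pressure hypothesis for competitors of the type used in [ACF, §3]. Let $u$ be a smooth solution on a flat torus satisfying (5). Let
$$dX=\sqrt{2\nu}\,dW-u(T-t,X)\,dt,$$
with $X_0$ uniform. Consider a process $X+y$ with uniform marginals, where $y$ is $\mathbb R^n$-valued, adapted and absolutely continuous, $y_0=y_T=0$, and $\mathbb E\int|\dot y|^2<\infty$.

The process $u(T-t,X_t)$ has drift $\nabla p(T-t,X_t)$. So the excess action is
$$\tfrac12\mathbb E\int_0^T|\dot y|^2dt+\mathbb E\int_0^T\nabla p(T-t,X_t)\cdot y_t\,dt .$$
By Brenier's argument and (16), the second term is at least $-C\varepsilon\,\mathbb E\int|y|^2(T-t)^{-2}dt$. For small $\varepsilon$, Hardy's inequality makes the excess action at least $\frac14\mathbb E\int|\dot y|^2dt$.

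## 7. Proof of Theorem 4

### Part (a)

Take $\nu=1$ and $T\le1$. Put
$$\kappa=\frac1q+\frac n{2r}\in(0,\tfrac12],\qquad m(t)=\sup_{s\le t}s^\kappa\|u(s)\|_\infty .$$
The function $m$ is continuous and $m(0)=0$.

Given $t>0$, choose $s\in(t/4,t/2)$ with $\|u(s)\|_r\le C\eta t^{-1/q}$. We have $\|u\otimes u\|_{2r}\le\|u\|_r^{1/2}\|u\|_\infty^{3/2}$. Hence (15) and the estimates preceding it give
$$\|u(t)\|_\infty\le C\eta t^{-\kappa}+C\int_s^t\Big[(t-\sigma)^{-\frac n{2r}}\|u\|_r+(t-\sigma)^{-\frac12-\frac n{4r}}\|u\|_r^{1/2}\|u\|_\infty^{3/2}\Big]d\sigma.$$
By Hölder's inequality, the integral is at most
$$C\eta t^{1-\kappa}+C\eta^{1/2}m(t)^{3/2}t^{1/2-2\kappa}.$$
Since $\kappa\le\frac12$, we obtain $m\le C\eta+C\eta^{1/2}m^{3/2}$. For small $\eta$, continuity gives $m\le C'\eta$.

Thus (5) holds, and Theorem 3 applies. If $\kappa<\frac12$, Lemma 5 also gives
$$\delta\le C\int_0^1\big(\eta\,t^{-\kappa-1/2}+\eta^2t^{-2\kappa}\big)dt\le C\eta,$$
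so Theorem 2 applies.

### Part (b)

We construct a localized solution that does not minimize, and then shrink it. Local rotation is also the mechanism behind Preston's conjugate points for the three-dimensional Euler equation [P].

Let $\Omega x=e_3\times x$ and $R_t=e^{t\Omega}$, and let $B_1$ be the unit ball of $\mathbb R^3$. In flat coordinates, $\tau=\Delta h$.

**Step 1: a loop that beats rigid rotation.** Choose a nonzero divergence-free $b_1\in C_c^\infty(B_1)$, and put $b_2=\operatorname{curl}\operatorname{curl}(\Omega b_1)$. Since $\operatorname{curl}(\Omega b_1)=-\partial_3b_1$,
$$\int b_2\cdot\Omega b_1=\int|\partial_3b_1|^2>0 .$$
Let $(\alpha,\beta):[0,1]\to\mathbb R^2$ be a smooth closed curve based at $0$, with $\int(\alpha\dot\beta-\beta\dot\alpha)\,ds<0$. Let $k_s$ be the time-$\rho$ flow of $\alpha(s)b_1+\beta(s)b_2$.

The term $\partial_sk\cdot\Omega x$ integrates to zero in $s$. Hence, for small $\rho>0$,
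$$c:=\int_0^1\!\!\int_{B_1}\partial_sk\cdot\Omega k=\rho^2\int_0^1(\alpha\dot\beta-\beta\dot\alpha)\,ds\int b_2\cdot\Omega b_1+O(\rho^3)<0 .$$

Put $h_t=R_t\circ k_{t/T}\circ R_{-t}$. This is a loop supported in $B_1$. If $u=\Omega x$ on $B_1$, then
$$(Dh)\circ R_t=R_t\big(\Omega k+T^{-1}\partial_sk\big)\big|_{s=t/T}.$$
Since $k_s$ preserves volume, $\int_{B_1}|\Omega k_s|^2=\int_{B_1}|\Omega x|^2$. For $\nu=0$ this gives
$$\mathcal A(h)-\mathcal A(\mathrm{id})=c+\frac1{2T}\int_0^1\!\!\int_{B_1}|\partial_sk|^2.$$

Fix $T$ so large that this is negative. With $h$ now fixed, the excess action is a continuous function of $\nu$ and of $u\in L^2((0,T)\times B_1)$. It remains negative when $\nu$ is small and $u$ is close to $\Omega x$ on $B_1$.

**Step 2: a solution that stays close to rigid rotation.** Let $\phi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $\varrho=(x_1^2+x_2^2)^{1/2}$ and $0<\nu\le1$, put
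$$U=\phi(\nu x_3)\phi(\varrho)\,\Omega x,\qquad P=-\phi(\nu x_3)^2\int_\varrho^\infty s\,\phi(s)^2ds .$$
Then $\operatorname{div}U=0$ and $U=\Omega x$ on $B_1$. The norm $\|U\|_{C^4}$ is bounded independently of $\nu$. The residual is
$$U\cdot\nabla U+\nabla P-\nu\Delta U=(\partial_3P)\,e_3-\nu\Delta U.$$
It is $O(\nu)$ in $C^3$ and is supported in a set of volume $O(1/\nu)$. Its $H^3$ norm is therefore $O(\nu^{1/2})$.

For $\ell\ge5/\nu$, let $u$ be the local smooth solution on $(\mathbb R/\ell\mathbb Z)^3$ with $u(0)=U$. The usual $H^3$ energy estimate for $z=u-U$ reads
$$\tfrac d{dt}\|z\|_{H^3}\le C\big(\|z\|_{H^3}+\|z\|_{H^3}^2+\nu^{1/2}\big),\qquad z(0)=0.$$
Here $C$ is independent of $\nu$ and $\ell$, because the Sobolev constants are uniform for $\ell\ge1$. For small $\nu$, the solution therefore exists on $[0,T]$ and satisfies $\|z\|_{H^3}\le C_T\nu^{1/2}$.

Fix $\nu$ so small that Step 1 applies. Then $\mathcal A(h)<\mathcal A(\mathrm{id})$ for every $\ell\ge5/\nu$. Also, for $2\le r\le\infty$, the quantity $\sup_t\|u(t)\|_{L^r}$ is bounded independently of $\ell$.

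**Step 3: rescaling.** On the unit torus and the time interval $[0,T/\ell^2]$, put
$$u_\ell(t,x)=\ell\,u(\ell^2t,\ell x),\qquad h_\ell(t,x)=\ell^{-1}h(\ell^2t,\ell x).$$
The field $u_\ell$ solves (3) with the same viscosity, and the excess action is multiplied by $\ell^{-3}$. Hence
$$\mathcal A_0(h_\ell)\le\mathcal A(h_\ell)<\mathcal A(\mathrm{id})=\mathcal A_0(\mathrm{id}).$$

For $r\ge2$,
$$\|u_\ell\|_{L^qL^r}\le C\ell^{\,1-2/q-3/r}\longrightarrow0\qquad(\ell\to\infty).$$
The case $r<2$ follows from the case $r=2$. The time rescaling of Section 4 converts the viscosity to any prescribed positive value. ∎
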